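\documentclass[12pt]{article}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}
\newcommand{\R}{{\bf R}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ome}{\Omega}
\newcommand{\gra}{\nabla}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{A SHORT PROOF OF THE SPECTRAL\\ STABILITY THEOREM\\
OF BURENKOV AND DAVIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
%%%%%%%%%%%%%%%%%%%%%
\begin{abstract}
We give a short proof of the theorem of Burenkov and Davies that each
Neumann eigenvalue moves by $O(\eps^\gam)$ when the boundary moves by at
most $\eps$ within a fixed H\"older class of exponent $\gam$. Both sides
of the estimate come from one choice of test functions, and only a change
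of variables and an integration along segments are needed to control them.
The constants are explicit and the regions need not be nested.
\par
keywords: Neumann Laplacian, domain perturbation, spectral stability,
H\"older boundary, variational principle.
\end{abstract}
%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Ome$ be a region in $\R^N$, $N\ge2$, and write $\|\cdot\|_\Ome$ for
the norm of $L^2(\Ome)$. The Neumann Laplacian of $\Ome$ is the
self-adjoint operator whose quadratic form is $\|\gra f\|_\Ome^2$, with
form domain $W^{1,2}(\Ome)$. For $n=0,1,2,\dots$ put
\begin{equation}\label{minmax}
\mu_n(\Ome)=\inf_{L}\,\sup_{0\ne f\in L}
\frac{\|\gra f\|_\Ome^2}{\|f\|_\Ome^2},
\end{equation}
where $L$ runs over the $(n+1)$-dimensional subspaces of $W^{1,2}(\Ome)$.
When the embedding $W^{1,2}(\Ome)\subset L^2(\Ome)$ is compact, these
numbers are the eigenvalues $\lam_n(\Ome)$, counted with multiplicity,
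\cite[Section 4.5]{STDO}.

The main result of Burenkov and Davies \cite[Theorem 21]{BD} concerns
regions $\Ome_2\subset\Ome_1$ which belong to one H\"older class of
exponent $\gam$ and differ only within distance $\eps$ of
$\partial\Ome_1$. It says that their $n$th eigenvalues agree up to a
factor $1+O(\eps^\gam)$. The proof in \cite{BD} bounds the eigenfunctions
in $L^\infty$ by means of a uniform Sobolev inequality and the heat
semigroup. It then introduces a third region $T(\Ome_1)\subset\Ome_2$,
where $T$ is close to the identity, and estimates the measure of
$\Ome_1\setminus T(\Ome_1)$ by a long geometric argument,
\cite[Lemmas 19, 20]{BD}.

The closest later work is that of Burenkov and Lamberti \cite{BL2}. They
dispensed with the heat semigroup, and extended the theorem to continuous
boundaries, to regions which are not nested and to operators of higher
order. Their treatment of the Neumann problem still requires a geometric
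analysis of the layer $\Ome\setminus T(\Ome)$, which is covered by patches
in each of which it is thin in some direction. Estimates of other kinds,
under other hypotheses, may be found in \cite{BL1,LMS}.

In this paper we show that no analysis of that layer is needed. The map
$T$ sends each of the two regions into the other, so $f\mapsto f\circ T$
carries test functions in both directions, with almost no increase of the
$L^2$ norm or of the energy. A function carried there and back becomes
$f\circ T\circ T$. This is close to $f$ in $L^2$, because the segment from
$x$ to $T(x)$ stays in the region. Hence little of the $L^2$ norm can have
been lost on the way, and (\ref{minmax}) applies. Section 2 gives this
argument for general open sets, and Section 3 constructs $T$ and proves
the theorem.

Several of the ingredients are known. The map $T$ is that of
\cite[Lemma 18]{BD}, with cut-off functions in place of a partition of
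unity, and the device of moving in one chart direction at a time comes
from the proof of that lemma. Related vector fields are studied in
\cite{BZ}. Inequality (\ref{shift}) below is a version of the usual
estimate for translates of a Sobolev function. The comparison of spectra
through transition operators, or through a pair of almost inverse
operators, is an established method, \cite{BL1,AP}. Our contribution is
the use of (\ref{shift}) in Proposition \ref{compare}, where it replaces
all estimates on the boundary layer. No result of these papers is assumed.
Besides (\ref{minmax}) we use only the chain rule for Sobolev functions,
the interior Rellich theorem, and the density of
$C^\infty(A)\cap W^{1,2}(A)$ in $W^{1,2}(A)$ for every open set $A$,
\cite{MS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relationship between the Eigenvalues of Two Regions}

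In this section $v:\R^N\to\R^N$ is a smooth vector field such that
\[
|v(x)|\le\rho,\qquad \|Dv(x)\|\le\theta<1,\qquad x\in\R^N,
\]
where $\|Dv(x)\|$ is the operator norm of the Jacobi matrix. We put
\[
T_t(x)=x-tv(x)\quad(0\le t\le1),\qquad T=T_1,\qquad k=(1-\theta)^{-N}.
\]

\begin{lemma}\label{calculus}
Let $A,B\subset\R^N$ be open.

$1.$ Let $0\le t\le1$ and $T_t(A)\subset B$. If $u\in L^2(B)$ and
$f\in W^{1,2}(B)$, then $f\circ T_t\in W^{1,2}(A)$ and
\begin{equation}\label{change}
\|u\circ T_t\|_A\le k\|u\|_B,\qquad
\|\gra(f\circ T_t)\|_A\le k\|\gra f\|_B.
\end{equation}

$2.$ Let $T_t(A)\subset A$ for all $0\le t\le1$. If $f\in W^{1,2}(A)$, then
\begin{equation}\label{shift}
\|f-f\circ T\|_A\le k\rho\,\|\gra f\|_A.
\end{equation}
\end{lemma}

\Proof 1. We have $|T_t(x)-T_t(y)|\ge(1-\theta)|x-y|$, and the singular
values of $DT_t$ lie in $[1-\theta,1+\theta]$. So $T_t$ is a
diffeomorphism onto its image and $|\det DT_t|\ge k^{-1}$. A change of
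variables gives the first inequality, even with $k^{1/2}$ in place of $k$.
In the second the chain rule contributes a further factor
$1+\theta\le(1-\theta)^{-1}\le k^{1/2}$.

2. By (\ref{change}) both sides of (\ref{shift}) depend continuously on
$f\in W^{1,2}(A)$, so we may suppose that $f$ is smooth in $A$. Then
\[
f(x)-f(T(x))=\int_0^1 v(x)\cdot(\gra f)(T_t(x))\rmd t,\qquad x\in A.
\]
Now apply Minkowski's inequality, and (\ref{change}) with $u=|\gra f|$.

\begin{proposition}\label{compare}
Let $\Ome_1,\Ome_2\subset\R^N$ be non-empty open sets such that
\begin{equation}\label{hyp}
T_t(\Ome_1)\subset\Ome_1\quad(0\le t\le1),\qquad
T(\Ome_1)\subset\Ome_2,\qquad T(\Ome_2)\subset\Ome_1.
\end{equation}
Then for every $n\ge0$ the numbers $\nu_i=\mu_n(\Ome_i)^{1/2}$ satisfy
\begin{equation}\label{key}
\nu_2-\nu_1\le2(N\theta+\rho\nu_1)\,\nu_2.
\end{equation}
\end{proposition}

\Proof 1. Given $f\in W^{1,2}(\Ome_1)$, define $g$ on $\Ome_2$ by
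$g=f\circ T$. By the third inclusion in (\ref{hyp}) and Lemma
\ref{calculus}, $g\in W^{1,2}(\Ome_2)$ and
\begin{equation}\label{energy}
\|\gra g\|_{\Ome_2}\le k\|\gra f\|_{\Ome_1}.
\end{equation}
By the second inclusion $g\circ T=f\circ T\circ T$ is defined on $\Ome_1$,
and $\|g\circ T\|_{\Ome_1}\le k\|g\|_{\Ome_2}$. By the first we may apply
(\ref{shift}) in $\Ome_1$ both to $f$ and to $f\circ T$, which gives
\[
\|f-g\circ T\|_{\Ome_1}
\le k\rho\,\|\gra f\|_{\Ome_1}+k\rho\,\|\gra(f\circ T)\|_{\Ome_1}
\le2k^2\rho\,\|\gra f\|_{\Ome_1}.
\]
Therefore
\begin{equation}\label{mass}
\|f\|_{\Ome_1}\le k\|g\|_{\Ome_2}+2k^2\rho\,\|\gra f\|_{\Ome_1}.
\end{equation}

2. Let $a>\nu_1$, and choose a subspace $L\subset W^{1,2}(\Ome_1)$ of
dimension $n+1$ on which $\|\gra f\|_{\Ome_1}\le a\|f\|_{\Ome_1}$. For
$f\in L$, (\ref{energy}) and (\ref{mass}) give
\[
\|\gra g\|_{\Ome_2}\le ka\|f\|_{\Ome_1},\qquad
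(1-2k^2\rho a)\|f\|_{\Ome_1}\le k\|g\|_{\Ome_2}.
\]
If $1-2k^2\rho a>0$, the linear map $f\mapsto g$ is thus injective on $L$,
and using its image in (\ref{minmax}) we obtain
\[
(1-2k^2\rho a)\,\nu_2\le k^2a.
\]
If $1-2k^2\rho a\le0$, the same inequality is trivial. To get (\ref{key}),
let $a\to\nu_1$, divide by $k^2$ and use
$k^{-2}=(1-\theta)^{2N}\ge1-2N\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbations within a H\"older Class}

For a region $\Ome$ and $\eps>0$ we write
\[
\partial_\eps\Ome=\{x\in\Ome:{\rm dist}\,(x,\partial\Ome)\le\eps\},\qquad
(\Ome)_\eps=\Ome\setminus\partial_\eps\Ome .
\]
Fix $0<\gam\le1$, $M,\delta>0$, bounded open cuboids $V_1,\dots,V_s$ and
rotations $R_1,\dots,R_s$ such that $R_j(V_j)=W_j\times I_j$, where $W_j$
is a cuboid in $\R^{N-1}$ and $I_j$ is an interval. Let $\mathcal{C}$ be
the class of bounded regions $\Ome$ for which there are functions
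$\varphi_j:W_j\to\R$, $j=1,\dots,s$, such that

\medskip
(i) $\Ome\subset\bigcup_{j=1}^s(V_j)_\delta$;

\smallskip
(ii) $R_j(\Ome\cap V_j)
=\{(\bar x,x_N)\in W_j\times I_j:\ x_N<\varphi_j(\bar x)\}$;

\smallskip
(iii) $|\varphi_j(\bar x)-\varphi_j(\bar y)|\le M|\bar x-\bar y|^\gam$ for
all $\bar x,\bar y\in W_j$.

\medskip\noindent
Every region whose boundary is of class
${\rm Lip}\,(\gam,M,\delta,s,\{V_j\},\{R_j\})$ in the sense of \cite{BD}
belongs to $\mathcal{C}$. The further conditions imposed there will not be
needed.

Choose $\chi_j\in C^\infty(\R^N)$ with support in $(V_j)_{\delta/2}$ such
that
\[
0\le\chi_j\le1,\qquad \chi_j=1\ \mbox{ on }(V_j)_\delta,\qquad
|\gra\chi_j|\le4/\delta .
\]
For instance, truncate
$\frac4\delta\,{\rm dist}\,(x,\R^N\setminus V_j)-\frac52$ at the levels
$0$ and $1$, and mollify with radius $\delta/16$. Let
$\xi_j=R_j^{-1}(0,\dots,0,1)$. For $0<h<\delta/(4s)$ we use the notation
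of Section 2 with
\begin{equation}\label{field}
v(x)=h\sum_{j=1}^s\chi_j(x)\,\xi_j,\qquad \rho=sh,\qquad
\theta=\frac{4sh}{\delta}.
\end{equation}
The maps $T_t$ are then the same for all regions in $\mathcal{C}$.

\begin{lemma}\label{inward}
Let $\Ome\in\mathcal{C}$, $\eps>0$ and
$\eps+M\eps^\gam\le h<\delta/(4s)$. Then
\[
T_t(\Ome)\subset\Ome\quad(0\le t\le1),\qquad
T(\Ome)\subset\Ome\setminus\partial_\eps\Ome .
\]
\end{lemma}

\Proof 1. Let $x\in\R^N$, and let $c_1,\dots,c_s\ge0$ be such that $c_j=0$
whenever $\chi_j(x)=0$. Then
\begin{equation}\label{walk}
y\in\Ome,\quad |y-x|+\sum_{j=1}^sc_j<\frac\delta2
\quad\Longrightarrow\quad y-\sum_{j=1}^sc_j\xi_j\in\Ome .
\end{equation}
To see this, subtract the vectors $c_j\xi_j$ from $y$ one at a time. All
the points so obtained lie within distance $\delta/2$ of $x$, hence in
every $V_j$ for which $c_j\ne0$. By (ii), a step in the direction $-\xi_j$
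which starts in $\Ome\cap V_j$ and ends in $V_j$ must end in $\Ome$.

2. For $x\in\Ome$, (\ref{walk}) with $y=x$ and $c_j=th\chi_j(x)$ gives
$T_t(x)\in\Ome$.

3. Let $x\in\Ome$ and $|z|\le\eps$. By (i) there is an $m$ with
$x\in(V_m)_\delta$, so that $\chi_m(x)=1$. The point $y=x+z-h\xi_m$ lies
in $V_m$, since $|y-x|\le\eps+h<\delta$. Writing $R_mx=(\bar x,x_N)$ and
$R_my=(\bar y,y_N)$, we have $|\bar y-\bar x|\le\eps$ and, by (ii) and
(iii),
\[
y_N\le x_N+\eps-h<\varphi_m(\bar x)-M\eps^\gam\le\varphi_m(\bar y).
\]
Thus $y\in\Ome$. Take $c_m=0$ and $c_j=h\chi_j(x)$ for $j\ne m$. Then
\[
|y-x|+\sum_{j=1}^sc_j\le\eps+sh\le2sh<\frac\delta2,
\]
and (\ref{walk}) gives $T(x)+z\in\Ome$. So $\Ome$ contains the closed ball
of radius $\eps$ about $T(x)$, whence
$T(x)\in\Ome\setminus\partial_\eps\Ome$.

\begin{remark}\label{discrete}
The two lemmas also give the classical fact that the spectrum is discrete
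for $\Ome\in\mathcal{C}$. Since $T(\Ome)$ has compact closure in $\Ome$,
the restriction map $W^{1,2}(\Ome)\to L^2(T(\Ome))$ is compact by the
interior Rellich theorem. By (\ref{change}), so is the operator
$f\mapsto f\circ T$ from $W^{1,2}(\Ome)$ to $L^2(\Ome)$. By (\ref{shift})
these operators converge in norm to the embedding as $h\to0$. Hence the
embedding is compact and $\mu_n(\Ome)=\lam_n(\Ome)$.
\end{remark}

We can now prove the main theorem, in which $\lam_{n,i}=\lam_n(\Ome_i)$.
Its last sentence gives \cite[Theorem 21]{BD}.

\begin{theorem}\label{main}
Let $\Ome_1\in\mathcal{C}$, let $n\ge1$ be an integer, and put
\[
b_n=8s(1+M)\bigg(\frac{4N}{\delta}+\lam_{n,1}^{1/2}\bigg),\qquad
\eps_n=\min\{1,b_n^{-1/\gam}\}.
\]
If $0<\eps\le\eps_n$ and $\Ome_2\in\mathcal{C}$ satisfies
\begin{equation}\label{close}
\Ome_1\setminus\partial_\eps\Ome_1\subset\Ome_2,\qquad
\Ome_2\setminus\partial_\eps\Ome_2\subset\Ome_1,
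\end{equation}
then
\begin{equation}\label{result}
(1-b_n\eps^\gam)\lam_{n,1}\le\lam_{n,2}\le(1+b_n\eps^\gam)\lam_{n,1}.
\end{equation}
In particular this holds for every $\Ome_2\in\mathcal{C}$ such that
$\Ome_1\setminus\partial_\eps\Ome_1\subset\Ome_2\subset\Ome_1$.
\end{theorem}

\Proof 1. Take $h=(1+M)\eps^\gam$ in (\ref{field}), let
$\nu_i=\lam_{n,i}^{1/2}$, and put
\[
\eta=2(N\theta+\rho\nu_1)=\frac14\,b_n\eps^\gam\le\frac14 .
\]
It follows that $\theta<1$, that is, $h<\delta/(4s)$. Also
$\eps+M\eps^\gam\le h$, because $\eps\le1$. So Lemma \ref{inward} applies
to both regions. Together with (\ref{close}) it shows that (\ref{hyp})
holds, and that it still holds when $\Ome_1$ and $\Ome_2$ are
interchanged.

2. Proposition \ref{compare} now gives
\[
\nu_2-\nu_1\le\eta\nu_2,\qquad
\nu_1-\nu_2\le2(N\theta+\rho\nu_2)\,\nu_1 .
\]
If $\nu_2\le\nu_1$, the second inequality implies
$\nu_1-\nu_2\le\eta\nu_1$; if $\nu_2>\nu_1$, this bound is trivial. Hence
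\[
(1-\eta)^2\lam_{n,1}\le\lam_{n,2}\le(1-\eta)^{-2}\lam_{n,1}.
\]
For $0\le\eta\le1/4$ we have $(1-\eta)^2\ge1-4\eta$ and, by convexity,
$(1-\eta)^{-2}\le1+4\eta$. Since $4\eta=b_n\eps^\gam$, this proves
(\ref{result}).

\begin{remark}
The argument also covers the Neumann Laplacian case of the estimate by
the atlas distance in \cite{BL2}. Suppose that $\Ome_1,\Ome_2$ satisfy
(i) and (ii) with merely continuous functions
$\varphi_{j,1},\varphi_{j,2}$, and that
$|\varphi_{j,1}-\varphi_{j,2}|\le h<\delta/(4s)$ for all $j$. Steps 1 and
2 in the proof of Lemma \ref{inward} do not use (iii). If
$x\in\Ome_1\cap(V_m)_\delta$, then $y=x-h\xi_m\in\Ome_2$ by (ii), and
(\ref{walk}) for $\Ome_2$ gives $T(x)\in\Ome_2$. By symmetry (\ref{hyp})
holds in both orders, so Step 2 of the last proof yields
\[
|\mu_n(\Ome_2)-\mu_n(\Ome_1)|\le\beta_nh\,\mu_n(\Ome_1),\qquad
\beta_n=8s\bigg(\frac{4N}{\delta}+\mu_n(\Ome_1)^{1/2}\bigg),
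\]
provided $\beta_nh\le1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
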